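\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3.2cm,vmargin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,enumerate}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\s{\mathbb{S}}
\def\B{\mathbb{B}}
\def\D{\mathbb{D}}
\def\M{\mathcal{M}}
\def\dist{\operatorname{dist}}
\def\Vol{\operatorname{Vol}}
\def\avg{\operatorname{avg}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\bf\LARGE Large hypersurfaces of constant Gauss curvature\\[1mm] spanning an ovaloid}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{0.6cm}

\begin{quote}
{\small
\noindent{\bf Abstract}\hspace*{0.1cm} We study which ovaloids in a hyperplane of $\R^{n+1}$ bound a second, large hypersurface of small constant Gauss curvature, as Rellich's conjecture for mean curvature would suggest. We show that in every dimension this is decided, up to a borderline case, by a single exterior problem for the Monge--Amp\`ere equation. For ellipses we solve that problem explicitly. An ellipse bounds a large surface of every small constant Gauss curvature if the ratio of its axes is less than an explicit constant $1.4732\ldots$, and bounds none if the ratio is greater.

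\vspace*{0.2cm}
\noindent{\bf Keywords}\hspace*{0.1cm} Constant Gauss curvature, Plateau problem, Minkowski problem.

\vspace*{0.2cm}
\noindent{\bf Mathematics Subject Classification (2020)}\hspace*{0.1cm} 53C42, 53A05, 35J96, 52A20.}
\end{quote}

\section{Introduction}\label{sec:intro}

Let $n\geq 2$ and identify $\R^n$ with the horizontal hyperplane $\Pi=\{x_{n+1}=0\}$ of $\R^{n+1}$. Let $\Gamma\subset\Pi$ be an {\em ovaloid}, that is, a smooth closed hypersurface of $\Pi$ with positive principal curvatures which bounds a compact convex set $D\subset\Pi$. For $K>0$, a {\em $K$-cap} spanning $\Gamma$ is a compact hypersurface $\Sigma$ with boundary $\Gamma$, smooth up to the boundary and of constant Gauss--Kronecker curvature $K$, such that $\Sigma\cup D$ bounds a convex body in $\{x_{n+1}\geq0\}$. Global convexity is no restriction here. If $\Sigma$ is any compact connected immersed hypersurface with definite second fundamental form and boundary $\Gamma$, then $\Sigma\cup D$ is locally convex, and hence convex by van Heijenoort's theorem \cite{vH}. We call a $K$-cap {\em small} if it is a graph over $D$, and {\em large} otherwise. For instance, a circle bounds a small and a large spherical cap of every small enough curvature.

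For constant mean curvature, Rellich conjectured that every Jordan curve in $\R^3$ behaves like the circle. This was proved by Brezis and Coron \cite{BC}, and by Struwe \cite{St} and Steffen \cite{Ste}. For constant Gauss curvature the Plateau problem has been studied by Caffarelli, Nirenberg and Spruck \cite{CNS}, Hoffman, Rosenberg and Spruck \cite{HRS}, Guan and Spruck \cite{GS1,GS2}, and Trudinger and Wang \cite{TW}, among others. Their results show in particular that every ovaloid bounds a small $K$-cap when $K$ is small, and this cap is unique by the maximum principle. G\'alvez and Mart\'inez \cite{GM} gave height, area and volume estimates for such surfaces with planar boundary. The existence theorems just quoted rely on barriers, and do not say which ovaloids bound large caps.

We answer this question, apart from one borderline case. The answer is given by the following problem for a convex function $u\colon\R^n\to\R$ which is smooth outside $D$:
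\begin{equation}\label{eq:E}
\left\{
\begin{array}{ll}
\det D^2u=1 & \text{in }\R^n\setminus D,\\[1mm]
u=0 & \text{on }D,\\[1mm]
u(x)=\frac12|x|^2+\ell(x)+o(|x|^{1-n}) & \text{as }|x|\to\infty,
\end{array}\right.
\end{equation}
where the affine function $\ell$ is not prescribed. A solution is said to be {\em transversal} if $u\geq\eta\dist(\cdot,D)$ for some $\eta>0$. Denote by $\B$ the closed unit ball of $\R^{n+1}$ centered at $e=(0,\ldots,0,1)$.

\begin{theorem}\label{th:main}
Let $\Gamma=\partial D$ be an ovaloid in $\Pi$. Then problem \eqref{eq:E} has at most one solution.

If \eqref{eq:E} has a transversal solution, then there is $K_0>0$ such that $\Gamma$ bounds a large $K$-cap for every $K\in(0,K_0)$.

Conversely, suppose that $\Gamma$ bounds large $K_j$-caps $\Sigma_j$ for some sequence $K_j\to0$, and set $\epsilon_j=K_j^{1/n}$. Then \eqref{eq:E} has a solution $u$, and the following hold:
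\begin{enumerate}[\rm (i)]
\item The convex bodies bounded by $\epsilon_j(\Sigma_j\cup D)$ converge to $\B$.
\item The lower part of $\Sigma_j\cup D$ is the graph of a function $\epsilon_ju_j$, where $u_j\to u$ locally uniformly on $\R^n$.
\end{enumerate}
In particular, if \eqref{eq:E} has no solution, then $\Gamma$ bounds exactly one $K$-cap for every small enough $K$.
\end{theorem}

For the unit ball $D$ the solution of \eqref{eq:E} is $\frac12\max\{|x|^2-1,0\}$. Exterior Dirichlet problems for the Monge--Amp\`ere equation were studied by Caffarelli and Li \cite{CL} and by Li and Lu \cite{LL}, with the affine part of the expansion at infinity prescribed. In \eqref{eq:E} that part is free, and the next $n+1$ coefficients are required to vanish. We shall see that this requirement is Minkowski's balancing condition.

Our main tool is the area measure of a convex body, which is the datum of the Minkowski problem. For the body enclosed by a $K$-cap it is a multiple of the Lebesgue measure on a part of the sphere, plus a Dirac mass coming from the flat face. This description, and the balancing condition that it yields, were used for surfaces of constant curvature with planar boundaries by Alarc\'on and Souam \cite{AS}. In our setting the part of the sphere is unknown. In Sec.\ \ref{sec:limit} we determine the behavior of such a body near a small flat face. In Sec.\ \ref{sec:existence} we obtain large caps by maximizing the volume for given mean width among bodies that contain $D$; extremal problems of this kind are discussed by Kutateladze \cite{Ku}. The converse part of Theorem \ref{th:main} is proved in Sec.\ \ref{sec:converse}.

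For an ellipse, \eqref{eq:E} can be solved in closed form. We do so in Sec.\ \ref{sec:ellipse}, using the holomorphic representation of solutions which goes back to J\"orgens \cite{Jo} (see Ferrer, Mart\'inez and Mil\'an \cite{FMM} for exterior domains). Let $t_0=1.19967\ldots$ be the positive root of $t\tanh t=1$, and set
\begin{equation}\label{eq:rho}
\varrho_*=\coth\Big(\frac2\pi\int_{t_0}^\infty\frac{t\,dt}{\cosh t}\Big)=1.4732\ldots
\end{equation}

\begin{corollary}\label{co:ellipse}
Let $\Gamma\subset\R^3$ be an ellipse and let $\varrho\geq1$ be the ratio of its axes.
\begin{enumerate}[\rm (i)]
\item If $\varrho<\varrho_*$, then $\Gamma$ bounds a small and a large $K$-cap for every small enough $K>0$.
\item If $\varrho>\varrho_*$, then $\Gamma$ bounds exactly one $K$-cap for every small enough $K>0$.
\end{enumerate}
\end{corollary}

We do not decide the case in which \eqref{eq:E} has a solution that is not transversal. Among ellipses this leaves out only the ratio $\varrho_*$; see Sec.\ \ref{sec:comments}.

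\section{Preliminaries}\label{sec:prelim}

We assume that $0$ is an interior point of $D\subset\R^n$. We write $|\cdot|$ for the Euclidean norm and for the Lebesgue measure of $\R^n$, and $B_r\subset\R^n$ for the open ball of radius $r$ about $0$. The Lebesgue measure of $\s^n$ is denoted by $\sigma$, and $\omega=\sigma(\s^n)$.

We refer to \cite{Sc} for the following facts about a convex body $L\subset\R^{n+1}$ with support function $h_L$. For $\sigma$-almost every $\nu\in\s^n$, the support hyperplane with outer normal $\nu$ meets $L$ in a single point; such $\nu$ are called {\em regular}. The {\em area measure} $S_L$ assigns to a Borel set $N\subset\s^n$ the area of the set of points of $\partial L$ with an outer normal in $N$. It depends weakly continuously on $L$, and
\begin{equation}\label{eq:mink}
\int_{\s^n}\nu\,dS_L=0,\qquad \int_{\s^n}h_L\,dS_L=(n+1)\Vol(L).
\end{equation}
By the uniqueness and stability theorems for the Minkowski problem, if $S_{L_j}\to\sigma$ weakly, then suitable translates of $L_j$ converge to a unit ball. Aleksandrov's variational lemma states that for $\phi\in C(\s^n)$ the bodies
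\[
L^t=\{x\colon\langle x,\nu\rangle\leq h_L(\nu)+t\phi(\nu)\ \ \forall\nu\in\s^n\}
\]
satisfy $\frac{d}{dt}\big|_{t=0}\Vol(L^t)=\int\phi\,dS_L$.

We also use the first area measure $S^1_L=\frac1n(\Delta_{\s^n}h_L+nh_L)$, a positive measure of mass $\int h_L\,d\sigma$. The absolutely continuous parts of $S^1_L$ and $S_L$ have as densities the mean and the product of the principal radii of curvature. The Laplacian of $p\mapsto h_L(p,-1)$ is a partial trace of the Hessian of $h_L$. Therefore
\begin{equation}\label{eq:trace}
\big(\Delta h_L(\cdot,-1)\big)(B_r)\leq n(1+r^2)^{n/2}\,S^1_L(N_r),
\end{equation}
where $N_r$ is the image of $\overline B_r$ under the map $p\mapsto(p,-1)/\sqrt{1+|p|^2}$. The Jacobian of this map is $(1+|p|^2)^{-(n+1)/2}$.

For a convex function $f$ we denote by $\partial f$ its subdifferential, by $f^*$ its Legendre transform, and by $\M f(E)=|\partial f(E)|$ its Monge--Amp\`ere measure; see \cite{Fi}. This measure is weakly continuous under locally uniform convergence. The comparison principle states that if $\M f\leq\M g$ in a bounded open set and $f\geq g$ on its boundary, then $f\geq g$ inside. We need the following two theorems.

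\begin{theorem}[Caffarelli \cite{Ca}; see also \cite{Fi}]\label{th:caf}
Let $f$ be a convex function with $\M f=\psi(Df)\,dx$ in an open set $\Omega$, where $\psi$ is smooth and positive. Then the set where $f$ agrees with a supporting affine function is either a point or has no extreme points in $\Omega$. If $f$ is strictly convex in $\Omega$, then it is smooth there.
\end{theorem}

\begin{theorem}[Guan--Spruck \cite{GS1}, Guan \cite{Gu}]\label{th:guan}
Let $\Omega\subset\R^n$ be a smooth bounded domain, not necessarily convex, and let $\psi$ be a smooth positive function on $\R^n$ with $\psi^{1/n}$ convex. Suppose that $\underline f\in C^\infty(\overline\Omega)$ has positive definite Hessian and $\det D^2\underline f>\psi(D\underline f)$ on $\overline\Omega$. Then there is $f\in C^\infty(\overline\Omega)$ with positive definite Hessian such that $\det D^2f=\psi(Df)$ in $\Omega$ and $f=\underline f$ on $\partial\Omega$.
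\end{theorem}

We say that a convex function $f\colon\R^n\to\R$ is {\em balanced} if $f(x)=\frac12|x|^2+\ell(x)+o(|x|^{1-n})$ for some affine function $\ell$. This property passes to $f^*$. Indeed, it is invariant under translations, so we may assume $\ell=0$. If $\phi$ is the remainder, then
\[
f^*(p)-\tfrac12|p|^2=\sup_x\big(-\tfrac12|x-p|^2-\phi(x)\big),
\]
and the supremum is at least $-\phi(p)$ and is attained at a bounded distance from $p$.

\begin{lemma}\label{le:asym}
Let $f\colon\R^n\to\R$ be convex. Assume that $f(x)/|x|^2\to\frac12$ at infinity and that $\mu=\M f-dx$ has compact support. Then $f$ is smooth outside a ball and $D^2f\to I$ at infinity. Moreover, $f$ is balanced if and only if $\mu$ annihilates the affine functions, and in that case the gradient of the remainder is $o(|x|^{-n})$.
\end{lemma}

\begin{proof}
Let $N(x)=|x|^{2-n}$ if $n\geq3$, and $N(x)=\log|x|$ if $n=2$. By the theorem of Caffarelli and Li on solutions of $\det D^2f=1$ in exterior domains \cite{CL} (see also \cite{FMM} for $n=2$), $f$ is smooth outside a ball and there is an affine $\ell$ such that $\phi=f-\frac12|x|^2-\ell$ has the following behavior. For $n\geq3$ one has $\phi=O(N)$; for $n=2$ one has $\phi=aN+O(|x|^{-1})$ with $a\in\R$; and in both cases $D^k\phi=O(|x|^{2-n-k})$ for $k\geq1$.

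The equation $\det(I+D^2\phi)=1$ gives $\Delta\phi=O(|x|^{-2n})$. Cut $\phi$ off inside a ball and write it as the Newtonian potential of its Laplacian. Since $2n>n+1$, we obtain
\[
\phi(x)=aN(x)+\langle q,x\rangle|x|^{-n}+o(|x|^{1-n}),\qquad a\in\R,\quad q\in\R^n,
\]
and this expansion can be differentiated once. Thus $f$ is balanced if and only if $a=0$ and $q=0$.

If $f$ is smooth everywhere, then $\mu$ has density $\Delta\phi+\sum_{k\geq2}\sigma_k(D^2\phi)$. Each elementary symmetric function can be written as $\sigma_k(D^2\phi)=T_k^{ij}\phi_{ij}$, where $T_k$ is symmetric, divergence free and homogeneous of degree $k-1$ in $D^2\phi$. Multiply by an affine function $g$ and integrate by parts twice on $B_R$. This expresses $\int g\,d\mu$ as an integral over $\partial B_R$, and by mollification the formula holds for general $f$ when $R$ is large. The terms with $k\geq2$ contribute $O(R^{1-n}\log R)$. Hence
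\[
\int g\,d\mu=\lim_{R\to\infty}\int_{\partial B_R}(g\,\partial_r\phi-\phi\,\partial_rg).
\]
The limit is a nonzero constant times $a$ for $g=1$, and a nonzero constant times $q_i$ for $g=x_i$.
\end{proof}

\section{The balancing condition and the limit problem}\label{sec:limit}

In this section we prove the uniqueness assertion of Theorem \ref{th:main} and a convergence result that will be used for both of the other assertions. We normalize the curvature to be $1$ and allow the flat face to be larger than prescribed.

\begin{definition}\label{def:gen}
Let $\epsilon>0$. A generalized cap over $\epsilon D$ is a convex body $L$ with $\epsilon D\subset L\subset\{x_{n+1}\geq0\}$ such that
\[
S_L=\sigma|_{\s^n\setminus Z}+|F|\,\delta_{-e},\qquad\text{where } F=L\cap\Pi,\quad Z=\{\nu\in\s^n\colon h_L(\nu)=h_{\epsilon D}(\nu)\}.
\]
\end{definition}

By \eqref{eq:mink}, a generalized cap satisfies the balancing condition
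\begin{equation}\label{eq:bal}
\int_Z\nu\,d\sigma=-|F|\,e.
\end{equation}
The next definition describes the limit of its support function near $-e$. From now on $h_D(p)$, for $p\in\R^n$, denotes the support function of $D$ in $\R^n$.

\begin{definition}\label{def:profile}
A profile of $D$ is a convex function $v\colon\R^n\to\R$ with $v\geq h_D$, $v(0)=0$ and $v(p)/|p|^2\to\frac12$ at infinity, such that the compact set $C=\{v=h_D\}$ satisfies
\[
\M v=dp|_{\R^n\setminus C}+|C|\,\delta_0,\qquad\int_Cp\,dp=0.
\]
\end{definition}

For a profile we have $D\subset\partial v(0)$, and so $|C|=|\partial v(0)|\geq|D|>0$. By Lemma \ref{le:asym}, profiles are balanced.

\begin{claim}\label{cla:unique}
$D$ has at most one profile.
\end{claim}

\begin{proof}
Let $v_1,v_2$ be profiles, with contact sets $C_1,C_2$. Write $\psi=v_1-v_2=\ell+\psi_0$, where $\ell$ is affine, $\psi_0=o(|p|^{1-n})$ and $D\psi_0=o(|p|^{-n})$. The measure $\M v_1-\M v_2$ annihilates $\ell$. Moreover $\psi(0)=0$, $\psi\leq0$ on $C_1$ and $\psi\geq0$ on $C_2$. Therefore
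\begin{equation}\label{eq:u1}
\int\psi_0\,d(\M v_1-\M v_2)=\int_{C_1}|\psi|\,dp+\int_{C_2}|\psi|\,dp.
\end{equation}

For smooth convex functions one has $\det D^2v_1-\det D^2v_2=\operatorname{div}(A\,D\psi_0)$, where
\[
A=\int_0^1\operatorname{cof}\big(tD^2v_1+(1-t)D^2v_2\big)\,dt\geq0.
\]
Fix $R_0$ such that $v_1,v_2$ are smooth and $A\geq\frac12I$ on a neighborhood of $\R^n\setminus B_{R_0}$. Apply the identity to mollifications of $v_1,v_2$, multiply by the mollification of $\psi_0$, integrate by parts on $B_R$, and discard the nonpositive integral over $B_{R_0}$. Removing the mollification and then letting $R\to\infty$ gives
\begin{equation}\label{eq:u2}
\int\psi_0\,d(\M v_1-\M v_2)\leq-\frac12\int_{\R^n\setminus B_{R_0}}|D\psi_0|^2\,dp.
\end{equation}

By \eqref{eq:u1} and \eqref{eq:u2}, $\psi_0=0$ outside $B_{R_0}$ and $\psi=0$ almost everywhere on $C_1\cup C_2$. Thus $C_1$ and $C_2$ agree up to a null set, and $\M v_1=\M v_2$. The comparison principle gives $\psi_0\equiv0$. Finally $\psi=\ell$ vanishes on a set of positive measure, so $\psi\equiv0$.
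\end{proof}

\begin{claim}\label{cla:legendre}
A convex function $u$ solves \eqref{eq:E} if and only if $v=u^*$ is a profile of $D$ with $\partial v(0)=D$.
\end{claim}

\begin{proof}
Let $u$ solve \eqref{eq:E}. Then $u\geq0$, so $v(0)=0$. Also $v\geq h_D$, and $C=\{v=h_D\}$ equals $\partial u(D)$. The Hessian of $u$ is positive definite outside $D$, so a tangent hyperplane at a point outside $D$ meets the graph of $u$ only at that point. It follows that $Du$ is a diffeomorphism of $\R^n\setminus D$ onto $\R^n\setminus C$, that $\partial v(0)=D$, and that $\partial v(C\setminus\{0\})\subset\Gamma$. Hence $\M v=dp|_{\R^n\setminus C}+|D|\delta_0$. Since $v$ is balanced, Lemma \ref{le:asym} gives $|C|=|D|$ and $\int_Cp\,dp=0$.

Conversely, let $v$ be a profile with $\partial v(0)=D$. Then $u=v^*$ is balanced and its zero set is $D$. Let $E\subset\R^n\setminus D$ be a Borel set, and let $P$ be the set of points where $v$ is differentiable with gradient in $E$. Then $\M u(E)=|P|$. The set $P$ is disjoint from $C$, because $\partial v(p)$ meets $D$ for $p\in C$. Hence $|P|=\M v(P)=|Dv(P)|$. The set $E\setminus Dv(P)$ lies in the image under $\partial v$ of a null subset of $\R^n\setminus\{0\}$, so it is null. Therefore $\M u(E)=|E|$.

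The contact sets of $u$ with its supporting affine functions are compact. By Theorem \ref{th:caf}, those with more than one point have all their extreme points in $D$, and so lie in $D$. Thus $u$ is strictly convex and smooth outside $D$.
\end{proof}

Claims \ref{cla:unique} and \ref{cla:legendre} show that \eqref{eq:E} has at most one solution. The main step of the paper is the following.

\begin{claim}\label{cla:blowup}
Let $\epsilon_j\to0$ and let $L_j$ be generalized caps over $\epsilon_jD$, with flat faces $F_j$, such that $L_j\to\B$. Then the functions
\[
v_j(p)=\epsilon_j^{-2}h_{L_j}(\epsilon_jp,-1)
\]
converge locally uniformly to a profile $v$ of $D$, and $\epsilon_j^{-n}|F_j|\to|\partial v(0)|$.
\end{claim}

\begin{proof}
In view of Claim \ref{cla:unique} we may pass to subsequences. Since $h_{L_j}(\nu)\to1+\langle\nu,e\rangle$ uniformly, the sets $Z_j$ shrink to $-e$. We do not yet know that $F_j$ has size $\epsilon_j$, so we first work at the scale $r_j=|F_j|^{1/n}$. For large $j$, \eqref{eq:bal} gives
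\begin{equation}\label{eq:Z}
r_j^n\leq\sigma(Z_j)\leq2r_j^n.
\end{equation}
In particular $r_j\to0$. As $\epsilon_jD\subset F_j$, we may assume that $\lambda_j=\epsilon_j/r_j$ converges to some $\lambda\in[0,\infty)$.

We begin with a bound for the first area measure. By \eqref{eq:Z} the area of $\partial L_j$ is at most $\omega$, so $(n+1)\Vol(L_j)\leq\omega$ by the isoperimetric inequality. We have $h_{L_j}(-e)=0$ and $h_{L_j}\leq1$ on $Z_j$. Hence \eqref{eq:mink} yields
\[
S^1_{L_j}(\s^n)=\int_{\s^n}h_{L_j}\,d\sigma=(n+1)\Vol(L_j)+\int_{Z_j}h_{L_j}\,d\sigma\leq\omega+\sigma(Z_j).
\]
On the other hand $S^1_{L_j}\geq\sigma$ outside $Z_j$, by the inequality of arithmetic and geometric means. So $S^1_{L_j}-\sigma|_{\s^n\setminus Z_j}$ is a positive measure of mass at most $4r_j^n$. Set
\[
w_j(p)=r_j^{-2}h_{L_j}(r_jp,-1).
\]
By \eqref{eq:trace}, for every $R>0$,
\begin{equation}\label{eq:lap}
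\Delta w_j(B_R)\leq n(1+r_j^2R^2)^{n/2}\big(|B_R|+4\big).
\end{equation}
The functions $w_j$ are convex, $w_j\geq\lambda_jh_D\geq0$ and $w_j(0)=0$. Their radial derivatives are at least $w_j/|p|$, so \eqref{eq:lap} bounds their means on spheres. They are therefore locally uniformly bounded, and we may assume that $w_j\to w$ locally uniformly.

Next we identify the Monge--Amp\`ere measure of $w$. Let $C_j=\{w_j=\lambda_jh_D\}$. This set corresponds to $Z_j$, and it is star-shaped about $0$ by convexity. The Monge--Amp\`ere measure of $h_{L_j}(\cdot,-1)$ is the area of the vertical projection of the corresponding part of $\partial L_j$. Hence
\[
\M w_j=\theta_j\,dp-m_j+\delta_0,\qquad\theta_j=(1+r_j^2|p|^2)^{-(n+2)/2},\quad m_j=\theta_j\,dp|_{C_j}.
\]
Condition \eqref{eq:bal} says exactly that $m_j$ has mass $1$ and barycenter $0$. We may assume that $m_j$ converges vaguely to a measure $m\leq dp$. It has mass at most $1$ and is supported in $C=\{w=\lambda h_D\}$, and
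\begin{equation}\label{eq:Mw}
\M w=dp-m+\delta_0,\qquad\Delta w(B_R)\leq n|B_R|+4n\quad\forall R>0.
\end{equation}

By \eqref{eq:Mw} the functions $t^{-2}w(tp)$ are locally bounded as $t\to\infty$. Any limit $w_\infty$ satisfies $\M w_\infty=dp$ and $\Delta w_\infty(B_R)\leq n|B_R|$ for all $R$. The inequality of means then forces $\Delta w_\infty=n\,dp$ and $D^2w_\infty=I$. As $w_\infty\geq0=w_\infty(0)$, we get $w_\infty=\frac12|p|^2$. Thus $w(p)/|p|^2\to\frac12$.

In particular $w>\lambda h_D$ on some sphere $\partial B_{R_0}$. The star-shaped sets $C_j$ then lie in $B_{R_0}$ for large $j$, so $m$ has mass $1$ and barycenter $0$. If $\lambda$ were $0$, the absolutely continuous measure $m$ would be supported in the convex set $\{w=0\}$, and its barycenter $0$ would be an interior point of that set. This contradicts $|\partial w(0)|=1$. Hence $\lambda>0$.

At the points of $C\setminus\{0\}$ where $w$ is differentiable, its gradient lies in $\lambda\Gamma$. Since $\M w$ is absolutely continuous away from $0$, we get $\M w(C\setminus\{0\})=0$. This means that $m=dp|_C$. It follows that $v(p)=\lambda^{-2}w(\lambda p)$ is a profile of $D$, that $v_j\to v$, and that $|\partial v(0)|=\lambda^{-n}=\lim\epsilon_j^{-n}|F_j|$.
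\end{proof}

If the lower part of $\partial L_j$ is the graph of the convex function $f_j$, then $v_j^*(x)=\epsilon_j^{-2}f_j(\epsilon_jx)$. Since $v$ grows quadratically, Claim \ref{cla:blowup} implies that
\begin{equation}\label{eq:uj}
u_j(x):=\epsilon_j^{-2}f_j(\epsilon_jx)\longrightarrow v^*(x)\quad\text{locally uniformly on }\R^n.
\end{equation}

\section{Existence}\label{sec:existence}

We first construct generalized caps, with no assumption on the ovaloid $\Gamma$. For large $R$, consider the compact convex sets $L$ such that
\begin{equation}\label{eq:class}
D\subset L\subset\{x_{n+1}\geq0\},\qquad\int_{\s^n}h_L\,d\sigma\leq\omega R.
\end{equation}
By Blaschke's selection theorem, one of them has maximal volume. Call it $L_R$.

If $D\subset B_r$, the part above $\Pi$ of the ball of radius $R$ centered at $\sqrt{R^2-r^2}\,e$ satisfies \eqref{eq:class}. So every limit of $L_R/R$ as $R\to\infty$ gives equality in Urysohn's inequality and is a unit ball. This ball contains $0$ and lies above $\Pi$. Hence
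\begin{equation}\label{eq:round}
L_R/R\longrightarrow\B.
\end{equation}
Set $F_R=L_R\cap\Pi$ and $U_R=\{\nu\in\s^n\colon h_{L_R}(\nu)>h_D(\nu)\}$. For large $R$ the open set $U_R$ contains the upper hemisphere.

\begin{claim}\label{cla:EL}
There is $c=c(R)>0$ such that $S_{L_R}=c\,\sigma|_{U_R}+|F_R|\delta_{-e}$. If $E\subset\partial L_R\setminus D$ is a Borel set and $N(E)$ is the set of outer unit normals at points of $E$, then
\begin{equation}\label{eq:gauss}
c\,\sigma(N(E))=\operatorname{Area}(E\setminus F_R).
\end{equation}
Moreover, $\partial L_R\setminus F_R$ is smooth and has constant curvature $1/c$.
\end{claim}

\begin{proof}
Let $\phi\in C(\s^n)$ satisfy $\int\phi\,d\sigma=0$ and $\phi(-e)=0$, and be nonnegative outside a compact subset of $U_R$. For small $t>0$ the body $(L_R)^t$ of Aleksandrov's lemma satisfies \eqref{eq:class}. Hence $\int\phi\,dS_{L_R}\leq0$. Functions $\phi$ supported in $U_R$ show that $S_{L_R}=c\,\sigma$ on $U_R$ for a constant $c$. General $\phi$ then show that
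\begin{equation}\label{eq:upper}
S_{L_R}\leq c\,\sigma\quad\text{on }\s^n\setminus\{-e\}.
\end{equation}
In particular $c>0$, and the normals other than $-e$ which are not regular form an $S_{L_R}$-null set. A regular normal outside $U_R$ is attained only at a point of $\Gamma$, which has zero area. This proves the formula for $S_{L_R}$.

Let $N'$ be the set of regular normals in $N(E)$, and let $N''=N(E)\setminus\{-e\}$. Then $N'\subset U_R$, and \eqref{eq:upper} gives $S_{L_R}(N')=S_{L_R}(N'')=c\,\sigma(N(E))$. Every point with a normal in $N'$ lies in $E$ and outside the relative interior of $F_R$. Every point of $E\setminus F_R$ has a normal in $N''$. This proves \eqref{eq:gauss}.

By \eqref{eq:gauss}, in suitable coordinates $\partial L_R\setminus F_R$ is locally the graph of a convex function $f$ with $\M f=c^{-1}(1+|Df|^2)^{(n+2)/2}dx$. By Theorem \ref{th:caf}, if a support hyperplane meets $L_R$ in more than one point, then the extreme points of the intersection lie in $F_R$, and so does the whole intersection. Hence $\partial L_R\setminus F_R$ is strictly convex, and smooth by the same theorem.
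\end{proof}

\begin{claim}\label{cla:c}
For large $R$ the number $c(R)$ depends only on $R$, and does so continuously. Moreover $c(R)/R^n\to1$.
\end{claim}

\begin{proof}
Conditions \eqref{eq:class} are preserved under convex combinations of pairs $(L,R)$, with Minkowski addition of the sets. By the Brunn--Minkowski inequality and its equality case, two maximizers for the same $R$ are translates of each other, and $\Vol(L_R)^{1/(n+1)}$ is concave, hence continuous, in $R$. So limits of maximizers are maximizers, and $S_{L_R}$ is a weakly continuous function of $R$. Test it against a nonnegative function supported in the open upper hemisphere and use \eqref{eq:round}.
\end{proof}

Thus $1/c(R)$ takes every small positive value, and does so only for large $R$ as the value tends to $0$. To finish the proof of the existence part of Theorem \ref{th:main} it is enough to prove the following.

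\begin{claim}\label{cla:attach}
Assume that \eqref{eq:E} has a transversal solution $u$. Then for all large $R$ we have $F_R=D$, and the closure of $\partial L_R\setminus D$ is a large $K$-cap spanning $\Gamma$, with $K=1/c(R)$.
\end{claim}

\begin{proof}
Take any sequence $R_j\to\infty$ and set $\epsilon_j=c(R_j)^{-1/n}$. By Claims \ref{cla:EL} and \ref{cla:c} and by \eqref{eq:round}, the bodies $L_j=\epsilon_jL_{R_j}$ are generalized caps over $\epsilon_jD$ which converge to $\B$. By the three claims of Sec.\ \ref{sec:limit}, the functions $u_j$ of \eqref{eq:uj} converge to $u$. Their gradients are therefore locally uniformly bounded. The zero set of $u_j$ is $F_{R_j}$, and \eqref{eq:gauss} gives, on any fixed bounded set and for large $j$,
\begin{equation}\label{eq:Muj}
\M u_j=\psi_j(Du_j)\,dx|_{\{u_j>0\}}\quad\text{outside }D,\qquad\psi_j(p)=(1+\epsilon_j^2|p|^2)^{(n+2)/2}.
\end{equation}

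Let $d=\dist(\cdot,D)$, so that $u\geq\eta d$, and consider the convex function $b=\frac\eta4d+\kappa d^2$. Outside $D$ the eigenvalues of its Hessian are
\[
2\kappa\qquad\text{and}\qquad\Big(\frac\eta4+2\kappa d\Big)\frac{k_i}{1+k_id},\quad i=1,\ldots,n-1,
\]
where $k_i>0$ are the principal curvatures of $\Gamma$ at the nearest point. Fix $\kappa$ so large that $\det D^2b\geq2$ for $0<d\leq1$. Then fix $\rho\in(0,1]$ with $\kappa\rho\leq\eta/4$, and set $\Omega=\{0<d<\rho\}$. On $\{d=\rho\}$ the function $b$ equals a constant $b_0\leq\eta\rho/2$, and $u_j\geq\frac32b_0$ there for large $j$. On $\Gamma$ both functions vanish. By \eqref{eq:Muj}, $\M u_j\leq\M b$ in $\Omega$ for large $j$. The comparison principle gives $u_j\geq b>0$ in $\Omega$. Hence $F_{R_j}=D$.

It remains to check smoothness up to $\Gamma$. Let $\chi$ be a smooth convex nondecreasing function with $\chi(t)=\max\{t,0\}$ for $|t|\geq b_0/2$, and set
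\[
\underline u_j=b+\chi(u_j-b_0).
\]
This function equals $b$ near $\Gamma$, so it is smooth on $\overline\Omega$, and it equals $u_j$ on $\partial\Omega$. Its Hessian is at least that of $b$, and its gradient is bounded independently of $j$. So $\det D^2\underline u_j\geq2>\psi_j(D\underline u_j)$ for large $j$. Since $\psi_j^{1/n}$ is convex, Theorem \ref{th:guan} provides a solution of $\det D^2f=\psi_j(Df)$ in $C^\infty(\overline\Omega)$ with the boundary values of $u_j$. The difference $f-u_j$ solves a linear, locally uniformly elliptic equation without zero order term in $\Omega$, and vanishes on $\partial\Omega$. By the strong maximum principle $u_j=f$.

The hypersurface is therefore a $K$-cap. It is large because part of it projects onto $\Omega$.
\end{proof}

\section{The converse}\label{sec:converse}

Let $\Sigma_j$ be large $K_j$-caps spanning $\Gamma$, with $K_j\to0$, and let $\epsilon_j=K_j^{1/n}$. Denote by $L_j$ the convex body bounded by $\epsilon_j(\Sigma_j\cup D)$. Its flat face is $\epsilon_jD$, and the rest of its boundary has curvature $1$. A tangent hyperplane at a point outside $\epsilon_jD$ meets $L_j$ only at that point. So the Gauss map is a bijection from $\partial L_j\setminus\epsilon_jD$ onto $\{h_{L_j}>h_{\epsilon_jD}\}$, and $L_j$ is a generalized cap over $\epsilon_jD$.

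\begin{claim}\label{cla:far}
For large $j$ there is a point $x_j\in L_j$ with $|x_j|\geq\frac12$.
\end{claim}

\begin{proof}
Suppose that there is none. Let $\mathcal O$ be the set of centers of the open balls of radius $\frac12$ which contain $\epsilon_jD$. It is open and convex and contains $0$. Consider those $y\in\mathcal O$ for which the closed ball of radius $\frac12$ about $y$ contains $L_j$. They form a nonempty, relatively closed subset of $\mathcal O$. For such $y$ the body $L_j$ does not touch the boundary of the ball, because a touching point would lie outside $\epsilon_jD$ and the curvature there would be at least $2^n$. So the subset is also open. It follows that $L_j$ lies in every closed ball of radius $\frac12$ with center in $\overline{\mathcal O}$.

Since $\Gamma$ has positive curvatures, there is $r>0$ such that each $x\in\Gamma$ lies on the boundary of a closed ball $D_x\subset\Pi$ of radius $r$ containing $D$. If $\epsilon_jr<\frac12$, the ball of radius $\frac12$ with center below $\Pi$ that meets $\Pi$ in $\epsilon_jD_x$ has its center in $\overline{\mathcal O}$. So $L_j\setminus\Pi$ projects into the interior of $\epsilon_jD_x$ for all $x\in\Gamma$, and hence into the interior of $\epsilon_jD$. Then $\Sigma_j$ is a graph over $D$, contrary to our assumption.
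\end{proof}

\begin{claim}\label{cla:ball}
$L_j\to\B$.
\end{claim}

\begin{proof}
Let $\xi_j=x_j/|x_j|$. For $\nu\in Z_j$ we have $\langle\nu,x_j\rangle\leq h_{\epsilon_jD}(\nu)$, so the positive part of $\langle\nu,\xi_j\rangle$ is $O(\epsilon_j)$ on $Z_j$. By \eqref{eq:bal}, the integral of $\langle\nu,\xi_j\rangle$ over $Z_j$ is $O(\epsilon_j^n)$. Hence
\[
\int_{Z_j}|\langle\nu,\xi_j\rangle|\,d\sigma\longrightarrow0,
\]
which forces $\sigma(Z_j)\to0$. Therefore $S_{L_j}\to\sigma$, and translates of $L_j$ converge to a unit ball. The bodies $L_j$ contain $0$ and lie above $\Pi$, and $\B$ is the only unit ball with these two properties.
\end{proof}

This is assertion (i) of Theorem \ref{th:main}. Claim \ref{cla:blowup} now provides a profile $v$ with $|\partial v(0)|=|D|$. As $\partial v(0)$ is a compact convex set containing $D$, it equals $D$. By Claim \ref{cla:legendre}, $u=v^*$ solves \eqref{eq:E}, and \eqref{eq:uj} is assertion (ii). The proof of Theorem \ref{th:main} is complete.

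\section{Proof of Corollary \ref{co:ellipse}}\label{sec:ellipse}

Let $n=2$, identify $\R^2$ with $\C$, and let $\D$ be the closed unit disk. After a similarity we may assume that $D=T(\D)$, where $T(y)=(\sqrt\varrho\,y_1,y_2/\sqrt\varrho)$. Set
\[
k=\frac{\varrho-1}{\varrho+1}\in[0,1),\qquad q(y)=\tfrac12|T(y)|^2.
\]
By uniqueness, a solution of \eqref{eq:E} is even in each variable. By Lemma \ref{le:asym}, $u$ therefore solves \eqref{eq:E} if and only if the convex function $U=u\circ T$ has the following properties:
\begin{enumerate}[\rm (a)]
\item $U$ is even in each variable, vanishes on $\D$, and is a smooth solution of $\det D^2U=1$ outside $\D$.
\item $U/q\to1$ at infinity.
\item $|\partial U(\D)|=\pi$.
\end{enumerate}

We shall parameterize these functions by $\tau\in[0,1]$. For $s\geq0$ put
\begin{equation}\label{eq:g}
g(\varphi)=s\sqrt{1+\tau\cos2\varphi},\qquad\log(1+g(\varphi))=\sum_{i\geq0}c_i\cos2i\varphi,
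\end{equation}
and consider the equation
\begin{equation}\label{eq:s}
s^2(1-\tau c_1)=1.
\end{equation}
Let $\avg$ denote the mean over a period, and let $W=\tau^2\sin^22\varphi/(1+\tau\cos2\varphi)$. Then $0\leq W\leq2$ and $\avg W=1-\sqrt{1-\tau^2}$. An integration by parts gives $\tau c_1=\avg\big(Wg/(1+g)\big)$. So \eqref{eq:s} reads
\begin{equation}\label{eq:s2}
s^2\Big(\sqrt{1-\tau^2}+\avg\frac{W}{1+g}\Big)=1.
\end{equation}
The left side is continuous in $(s,\tau)$ and increases strictly from $0$ to $\infty$ with $s$. Hence \eqref{eq:s} has a unique solution $s(\tau)>0$, which is continuous on $[0,1]$. With this value of $s$, define
\begin{equation}\label{eq:k}
k(\tau)=\tfrac12\,\tau s^2\exp(-2c_0).
\end{equation}

\begin{claim}\label{cla:nec}
If some convex function $U$ satisfies {\rm (a)--(c)}, then $k=k(\tau)$ for some $\tau\in[0,1]$.
\end{claim}

\begin{proof}
Each $w\in\C$ can be written uniquely as $w=y+p$ with $p\in\partial U(y)$, and $y$ is a Lipschitz function of $w$. Set
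\[
H(w)=\overline{y-p},\qquad Q=\{w\colon y\in\D\}.
\]
Outside the compact set $Q$, the differential of $w\mapsto y-p$ is $(I-D^2U)(I+D^2U)^{-1}$. This matrix is symmetric and trace free, so $H$ is holomorphic there. By (b) and convexity, $DU(y)=Dq(y)+o(|y|)$. Together with the symmetries this gives
\begin{equation}\label{eq:H}
H(w)=-kw+\frac{H_1}{w}+O(|w|^{-3}),\qquad H_1\in\R.
\end{equation}
When $w$ runs over a large circle, the difference of the areas enclosed by $y=\frac12(w+\overline H)$ and by $p=\frac12(w-\overline H)$ is $\frac12\operatorname{Im}\oint H\,dw=\pi H_1$. By (a) it also equals $\pi-|\partial U(\D)|$. So (c) is equivalent to $H_1=0$.

For $|y|=1$ the set $\partial U(y)$ is a segment from $0$ in the direction of $y$, possibly reduced to $0$. Hence $Q$ contains $\D$ and is star-shaped about $0$, and $y=w/|w|$ on $\partial Q$. It follows that
\begin{equation}\label{eq:bc}
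1-wH(w)=(|w|-1)^2\quad\text{on }\partial Q.
\end{equation}
Let $\Phi(\zeta)=A\zeta+\cdots$, $A>0$, be the conformal map of $\{|\zeta|>1\}$ onto $\C\setminus Q$. It is odd and has real coefficients. The function $P=1-\Phi\cdot(H\circ\Phi)$ is holomorphic and even, has real coefficients, and equals $kA^2\zeta^2+O(1)$ at infinity. By \eqref{eq:bc}, $P-(|\Phi|-1)^2\to0$ as $|\zeta|\to1$. By Schwarz reflection $P$ extends to $\C\setminus\{0\}$, and it is nonnegative on the unit circle. Therefore
\begin{equation}\label{eq:P}
P(\zeta)=s^2\Big(1+\frac\tau2(\zeta^2+\zeta^{-2})\Big),\qquad\tfrac12\tau s^2=kA^2,
\end{equation}
for some $s\geq0$ and $\tau\in[0,1]$. As $|\Phi|>1$, the bounded harmonic function $\log|\Phi(\zeta)/\zeta|$ has boundary values $\log(1+g)$, with $g$ as in \eqref{eq:g}. Thus
\begin{equation}\label{eq:Phi}
\Phi(\zeta)=\zeta\exp\Big(\sum_{i\geq0}c_i\zeta^{-2i}\Big),\qquad A=\exp c_0.
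\end{equation}
Comparing constant terms in $1-P=-k\Phi^2+H_1+o(1)$ gives
\begin{equation}\label{eq:H1}
H_1=1-s^2(1-\tau c_1).
\end{equation}
Since $H_1=0$, equation \eqref{eq:s} holds, and \eqref{eq:P} gives $k=k(\tau)$.
\end{proof}

\begin{claim}\label{cla:suff}
Let $\tau\in[0,1)$ and $s=s(\tau)$. Then $k(\tau)<1$, and for $k=k(\tau)$ there is a convex function $U$ satisfying {\rm (a)--(c)}. Its exterior normal derivative on $\partial\D$ takes exactly the values of $g$, and $U\geq(\min g)\dist(\cdot,\D)$.
\end{claim}

\begin{proof}
Define $P$ by the first formula in \eqref{eq:P} and $\Phi$ by \eqref{eq:Phi}. The function $g$ is positive and analytic, so $\Phi$ is holomorphic across the unit circle. There it has modulus $1+g$; let $\vartheta(\varphi)$ be its argument.

We first show that $\vartheta'>0$. Choose $\alpha>\beta\geq0$ such that $G(\zeta)=\alpha+\beta\zeta^{-2}$ has modulus $g$ on the unit circle. The function $\log(1+|G|)$ is bounded and subharmonic for $|\zeta|>1$, and has the same boundary values as the harmonic function $\log|\Phi(\zeta)/\zeta|$. It lies below the latter, so on the unit circle
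\[
\vartheta'=1+\partial_r\log\Big|\frac{\Phi(\zeta)}\zeta\Big|\geq1-\frac{2g}{1+g}\operatorname{Re}\frac{\beta\zeta^{-2}}{\alpha+\beta\zeta^{-2}}>0,
\]
because $\operatorname{Re}\frac z{1+z}<\frac12$ for $|z|<1$. Thus $\Phi$ maps the unit circle onto the boundary of a smooth star-shaped compact set $Q$ with $\D$ in its interior, and maps $\{|\zeta|>1\}$ conformally onto $\C\setminus Q$.

Define $H(w)=(1-P(\Phi^{-1}(w)))/w$ on the closure of $\C\setminus Q$. On $\partial Q$ it equals $(1-g)\overline w/|w|$. Hence there
\[
|H'|^2=\frac{g'^2+(1-g)^2\vartheta'^2}{g'^2+(1+g)^2\vartheta'^2}<1.
\]
The expansion \eqref{eq:H} holds with $k=k(\tau)$, and $H_1=0$ by \eqref{eq:H1}. The maximum principle gives $\sup|H'|<1$, and in particular $k(\tau)<1$.

Let $y(w)=\frac12(w+\overline{H(w)})$ outside $Q$, and let $y(w)$ be the point of $\D$ nearest to $w$ for $w\in Q$. This map is continuous and piecewise smooth. Its differential is symmetric, with eigenvalues in $[0,1]$, and outside $Q$ they are $\frac12(1\pm|H'|)$. So $y=D\Psi$, where $\Psi$ and $\frac12|w|^2-\Psi$ are convex and $\Psi$ grows quadratically. Then $U=\Psi^*-\frac12|\cdot|^2$ is a finite convex function, and the graph of $\partial U$ consists of the pairs $(y(w),w-y(w))$.

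The fibers of $D\Psi$ are convex, and $D\Psi$ is a local diffeomorphism outside $Q$. So it maps $\C\setminus Q$ diffeomorphically onto $\C\setminus\D$. On the latter set $U$ is smooth and its Hessian has eigenvalues $(1\mp|H'|)/(1\pm|H'|)$, with product $1$. The gradient of $U$ vanishes in the interior of $\D$, so we can normalize $U$ to vanish on $\D$. The symmetries of $U$ follow from those of $\Phi$ and $P$, and (a) is proved. Properties (b) and (c) follow from \eqref{eq:H} with $H_1=0$, as in the previous proof. Finally, at the point $y\in\partial\D$ with argument $\vartheta(\varphi)$ we have $\partial U(y)=[0,g(\varphi)]\,y$, which gives the last assertion.
\end{proof}

The parameter $\tau<1$ can be recovered from $U$, since $(\max g/\min g)^2=(1+\tau)/(1-\tau)$. By the uniqueness in Theorem \ref{th:main}, $k(\tau)$ is injective on $[0,1)$. It is continuous and nonnegative on $[0,1]$, and $k(0)=0$, so it is strictly increasing. Claims \ref{cla:nec} and \ref{cla:suff} now show that \eqref{eq:E} has a transversal solution if $k<k(1)$, and no solution if $k>k(1)$.

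It remains to compute $k(1)$. For $\tau=1$ we have $W=2\sin^2\varphi$ and $g=a|\cos\varphi|$, with $a=\sqrt2\,s$. Equation \eqref{eq:s2} becomes
\[
a^2\int_0^{\pi/2}\frac{\sin^2\varphi\,d\varphi}{1+a\cos\varphi}=\frac\pi2.
\]
This forces $a>1$; write $a=\cosh t$ with $t>0$. Since $\int_0^{\pi/2}(1+a\cos\varphi)^{-1}d\varphi=t/\sinh t$, the left side equals $\frac\pi2-\cosh t+t\sinh t$. Hence $t=t_0$. The function
\[
J(t)=\int_0^{\pi/2}\log(1+\cosh t\cos\varphi)\,d\varphi-\frac\pi2\log\frac{\cosh t}2
\]
has derivative $-t/\cosh t$ and tends to $0$ as $t\to\infty$. We have $c_0=\log\frac a2+\frac2\pi J(t_0)$, so \eqref{eq:k} gives
\[
k(1)=\exp\Big(-\frac4\pi\int_{t_0}^\infty\frac{t\,dt}{\cosh t}\Big)=0.1913\ldots
\]
Thus $(1+k(1))/(1-k(1))$ is the number $\varrho_*$ in \eqref{eq:rho}, and Corollary \ref{co:ellipse} follows from Theorem \ref{th:main}.

\section{Final comments}\label{sec:comments}

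The proof shows what becomes of the large cap when \eqref{eq:E} has no solution. The bodies $L_R$ of Sec.\ \ref{sec:existence} still exist and have constant curvature above $\Pi$. By Claims \ref{cla:legendre} and \ref{cla:blowup}, the measure of their flat faces converges to $|\partial v(0)|>|D|$, where $v$ is the profile of $D$. So the hypersurface detaches from $\Gamma$ and spans the boundary of a larger convex set.

When \eqref{eq:E} has a solution which is not transversal, the barrier of Claim \ref{cla:attach} is not available, and we expect the answer to depend on terms of higher order in $K$. The simplest case left open is that of the ellipse with ratio $\varrho_*$. We also do not know an explicit description of the ellipsoids of $\R^n$, $n\geq3$, for which \eqref{eq:E} is solvable.

\end{document}
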